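\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{prf}{{\bf Proof.}}{\hfill$\Box$\\[1mm]}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
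\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\HCM}{\cH_{\mathrm{CM}}}
\newcommand{\UCM}{U_{\mathrm{CM}}}
\newcommand{\lrb}{\mathbin{\blacktriangleright\!\!\!\triangleleft}}
\newcommand{\rlb}{\mathbin{\triangleright\!\!\!\blacktriangleleft}}

\begin{document}

\title{Duals, quotients and operator realisations\\ of the Connes-Moscovici bicrossproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in every codimension the Connes-Moscovici Hopf algebra $\cH_n$ is a bicrossproduct in only one nontrivial way. We find all Hopf algebras in nondegenerate duality with $\cH_n$. Each is a bicrossproduct, and for $n=1$ the smallest is the Hopf algebra $\UCM$ of Hadfield and Majid. We also find all Hopf ideals of $\cH_n$: there are five for $n=1$ and eight for $n\geq 2$. These results follow from theorems on a class of graded Lie algebras $L$ which includes those of all the infinite primitive pseudogroups. Finally we show that the Hopf algebra of $L$ has a faithful representation affiliated to a locally compact quantum group if and only if $L$ is finite-dimensional. This answers a question of Hadfield and Majid in the negative.
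\end{abstract}

\section{The Connes-Moscovici Hopf algebras $\cH_n$}

In their work on the transverse index theorem for foliations, Connes and Moscovici \cite{cm} attached a Hopf algebra $\cH_n$ to each codimension $n$. Their model was Kac's construction \cite{kac} of a Hopf algebra from a factorised finite group. The group in their case is that of the diffeomorphisms of $\bR^n$, and its factors are the affine group and the group of diffeomorphisms tangent to the identity at the origin. We use the right-handed, or co-opposite, versions of these Hopf algebras, over a field $k$ of characteristic zero. The first of them has a short presentation.

\begin{defn}\label{hcm}
The Hopf algebra $\HCM=\cH_1$ has generators $X$, $Y$, $\delta_m$ $(m\geq1)$ and relations
$$[Y,X]=X,\quad [X,\delta_m]=\delta_{m+1},\quad [Y,\delta_m]=m\delta_m,\quad[\delta_l,\delta_m]=0.$$
The elements $Y$ and $\delta_1$ are primitive, and $\D X=X\ot1+1\ot X+Y\ot\delta_1$.
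\end{defn}

Hadfield and Majid \cite{hm} proved that $\HCM$ is a bicrossproduct, and constructed a second bicrossproduct $\UCM$ in nondegenerate duality with it. They also studied a quotient $k_\lambda[\mathrm{Heis}]$, known elsewhere as the Schwarzian Hopf algebra, which is realised by a locally compact quantum group of Vaes \cite{vaes}. They asked whether $\HCM$ and $\UCM$ themselves have faithful representations by operators affiliated to a locally compact quantum group. Moscovici and Rangipour \cite{mr} extended the bicrossproduct decomposition to all $n$ and to all infinite primitive Lie pseudogroups. Rangipour and S\"utl\"u \cite{rs} built such bicrossproducts from matched pairs of Lie algebras.

These works exhibit a decomposition, a dual or a quotient. Here we determine all of them. We work with the bicrossproduct $H(L)=k[N]\lrb U(\g)$ of a graded Lie algebra $L=\g\oplus\n$, where $\g=L_{\leq0}$ and $\n=L_{>0}$. We assume $L$ admissible in the sense of Definition \ref{admissible}. This covers every inner grading, and all the pseudogroups of \cite{mr}.

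The first part of the paper concerns duality. We prove that the whole finite dual of $H(L)$ is a bicrossproduct,
$$H(L)^\circ=U(\n)\rlb U(\g)^\circ ,$$
and we list all Hopf algebras in nondegenerate duality with $H(L)$ (Theorem \ref{duals}). They are all bicrossproducts. For $\cH_n$ there is a smallest one, which is $\UCM$ when $n=1$.

In the second part we classify the Hopf ideals of $H(L)$ by data in $L$ (Theorem \ref{ideals}). In particular $k_\lambda[\mathrm{Heis}]$ is the only proper quotient Hopf algebra of $\HCM$ which is not cocommutative. We then show that, when $L$ has both positive and negative parts, $k[N]$ is the only nontrivial proper normal Hopf subalgebra precisely when $L$ is simple (Theorem \ref{normal}). Hence the factors, action and coaction in the bicrossproduct decomposition of $\cH_n$ are unique.

Finally we prove that $H(L)$ has a faithful representation affiliated to a locally compact quantum group if and only if $\dim L<\infty$ (Theorems \ref{nogo} and \ref{existence}). For $\HCM$ we assume only that the $\delta_m$ are represented by strongly commuting self-adjoint operators and $Y$ by a skew-adjoint one, all affiliated and with the correct coproducts. The Schwarzian $\delta_2-\frac12\delta_1^2$ must then act as zero. So the question of \cite{hm} has a negative answer, and Vaes's example represents as much of $\HCM$ as is possible. We give a separate obstruction for $\UCM$ and its higher analogues (Theorem \ref{dualnogo}). That result is stated only for the duals of $\cH_n$, and it assumes that one commutation relation extends to test functions.

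Some of the methods have precedents. Finite duals of other classes of Hopf algebras are computed in \cite{bcj,ll}. Our description of Hopf ideals by triples is modelled on the classification of fusion subcategories for quantum doubles in \cite{nnw}. The use of the Baaj-Vaes theorem in Lemma \ref{image} is the usual way of forming the image of a quantum group morphism; compare \cite[Lemma 1.2]{kks}. Theorem \ref{dualnogo} is a form of Pauli's argument against a time operator.

\section{Preliminaries}

In this section we fix conventions for bicrossproducts and pairings. We then recall the construction of $H(L)$, which is essentially that of \cite{mr,rs}, and define the gradings that we allow.

\subsection{Bicrossproducts and dual pairings}

Let $A$ and $K$ be Hopf algebras. Suppose that $A$ is a left $K$-module algebra, and $K$ a right $A$-comodule coalgebra via $\D_Ru=\sum u^{[0]}\ot u^{[1]}$. Suppose also that $\e(u\la a)=\e(u)\e(a)$, $\D_R1=1\ot1$ and
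\begin{align}
\D(u\la a)&=\textstyle\sum u_{(1)}^{[0]}\la a_{(1)}\ot u_{(1)}^{[1]}(u_{(2)}\la a_{(2)}),\label{c1}\\
\D_R(uu')&=\textstyle\sum u_{(1)}^{[0]}u'^{[0]}\ot u_{(1)}^{[1]}(u_{(2)}\la u'^{[1]}).\label{c2}
\end{align}
A third condition is required in general, but is automatic when $A$ is commutative and $K$ cocommutative. Then $A\ot K$ is a Hopf algebra $A\lrb K$, with
$$ua=\textstyle\sum(u_{(1)}\la a)u_{(2)},\qquad \D(au)=\sum a_{(1)}u_{(1)}^{[0]}\ot a_{(2)}u_{(1)}^{[1]}u_{(2)} .$$
This is \cite[Theorem 6.2.2]{majid}. Its mirror image \cite[Theorem 6.2.3]{majid} defines $K\rlb A$. In both cases $A$ is a normal Hopf subalgebra with quotient $K$.

The finite dual $H^\circ$ of a Hopf algebra $H$ is the span of the matrix coefficients of its finite-dimensional modules. A Hopf algebra with a nondegenerate dual pairing with $H$ is the same thing as a Hopf subalgebra of $H^\circ$ separating the points of $H$. We call it a \emph{dual partner} of $H$. We write $V^\vee$ for the graded dual of a graded space $V$, and $B^+$ for the augmentation ideal of a Hopf algebra $B$.

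A Hopf algebra is connected if its coradical is $k$. We use three standard facts.
\begin{itemize}
\item[(F1)] A nonzero Hopf ideal of a connected Hopf algebra contains a nonzero primitive element \cite[Theorem 5.3.1]{mont}.
\item[(F2)] The Hopf subalgebras of an enveloping algebra are the enveloping algebras of Lie subalgebras \cite[Theorem 5.6.5]{mont}.
\item[(F3)] A normal Hopf subalgebra $B$ of a connected Hopf algebra $H$ is the space of right coinvariants of $H\to H/B^+H$. This follows from \cite{radford} and \cite[Proposition 3.4.3]{mont}.
\end{itemize}

\subsection{The Hopf algebra $H(L)$}

Let $L=\bigoplus_{i\in\bZ}L_i$ be a graded Lie algebra, with $\dim L_i<\infty$ for all $i$ and $L_i=0$ for $i\ll0$. Put
$$\m=L_{<0},\qquad \g=\m\oplus L_0,\qquad \n=L_{>0}.$$
For $v\in U(\n)$ and $u\in U(\g)$, let $v\la u$ be the class of $vu$ in $U(L)/U(L)\n=U(\g)$, and let $v\ra u$ be its class in $U(L)/\g U(L)=U(\n)$. Thus $[\zeta,y]=\zeta\la y+\zeta\ra y$ for $\zeta\in\n$, $y\in\g$. The two actions are coalgebra maps and satisfy \cite[Section 7.2]{majid}
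\begin{equation}\label{matched}
\begin{split}
(vv')\ra u&=\textstyle\sum\big(v\ra(v'_{(1)}\la u_{(1)})\big)(v'_{(2)}\ra u_{(2)}),\\
v\la(uu')&=\textstyle\sum(v_{(1)}\la u_{(1)})\big((v_{(2)}\ra u_{(2)})\la u'\big).
\end{split}
\end{equation}

Put $A=U(\n)^\vee$. This is the coordinate algebra $k[N]$ of the pro-unipotent group $N=\varprojlim N_r$, where $N_r=\exp(\n/L_{>r})$. Exponential coordinates identify $A$, as a graded $L_0$-module algebra, with the symmetric algebra on $\bigoplus_{i>0}L_i^*$.

\begin{prop}
The formulae
$$\langle u\la a,v\rangle=\langle a,v\ra u\rangle,\qquad\textstyle\sum u^{[0]}\langle u^{[1]},v\rangle=v\la u$$
define a bicrossproduct $H=H(L)=A\lrb U(\g)$.
\end{prop}
\begin{prf}
The action preserves $A$ because $\ra$ is homogeneous. For fixed $u$ we have $v\la u=0$ when $v$ has large degree, so the coaction takes values in $U(\g)\ot A$. The module algebra and comodule coalgebra axioms say that $\ra$ and $\la$ are coalgebra maps. Conditions (\ref{c1}) and (\ref{c2}) are the transposes of (\ref{matched}).
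\end{prf}

For $y\in\g$ and $a\in A$ we have in $H$
\begin{equation}\label{basic}
[y,a]=y\la a,\qquad \D y=\textstyle\sum y^{[0]}\ot y^{[1]}+1\ot y .
\end{equation}
Elements of $L_0$ are primitive. Give $A_m=U(\n)_m^*$ and $L_{-m}$ degree $m$. Then $H$ is an $\mathbb{N}$-graded Hopf algebra with degree zero part $U(L_0)$, so $H$ is connected. The subalgebra $H_+=A\ot U(\m)$ has finite-dimensional components $H_{+,m}$.

There are Hopf algebra projections $\pi:H\to U(\g)$ and $p:H\to U(L_0)$. Let $(R,K,q)$ be either $(A,U(\g),\pi)$ or $(H_+,U(L_0),p)$. Then multiplication $R\ot K\to H$ is bijective, and
\begin{equation}\label{coact}
(\id\ot q)\D(bu)=\textstyle\sum bu_{(1)}\ot u_{(2)}\qquad(b\in R,\ u\in K),
\end{equation}
where the coproduct on the right is that of the enveloping algebra $K$. Indeed the left side is multiplicative, and the formula holds on generators.

\subsection{Admissible gradings}

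\begin{defn}\label{admissible}
We call $L$ \emph{admissible} if one of the following holds.
\begin{itemize}
\item[(i)] There is $E\in L_0$ with $[\zeta,E]=i\zeta$ for all $i$ and $\zeta\in L_i$. We then put $\s=kE$.
\item[(ii)] $L$ is simple, $L_0$ is semisimple, and the $L_0$-modules $L_i$ have no trivial summand and pairwise no common simple summand. We then put $\s=L_0$.
\end{itemize}
\end{defn}

In both cases each $L_i$ is a semisimple $\s$-module, without invariants if $i\neq0$, and no simple $\s$-module occurs in two of the $L_i$. Consequently every $\s$-stable subspace of $L$ or $L^\vee$ is graded. From now on $L$ is admissible. Some hypothesis of this kind is needed: if $L=\n\neq0$, then every point of $N$ is a group-like element of $H^\circ$, and Theorem \ref{duals} fails.

The main example is the Lie algebra $W_n$ of polynomial vector fields on $k^n$, with the negative of the usual bracket. Here $L_i$ consists of the fields with coefficients of degree $i+1$, and $E=\sum x_j\partial_j$. By \cite{mr}, $H(W_n)$ is the right-handed Connes-Moscovici Hopf algebra $\cH_n$. For $n=1$ put $X=\partial$, $Y=x\partial$ and $z_m=x^m\partial$. Define $\delta_1\in A_1$ by $\langle\delta_1,z_2\rangle=2$, and put $\delta_{m+1}=X\la\delta_m$. Then $\langle\delta_m,z_{m+1}\rangle=(m+1)!$, so the $\delta_m$ freely generate $A$, and (\ref{basic}) gives Definition \ref{hcm}.

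The other infinite primitive pseudogroups are also covered. The fields of constant divergence, the conformally symplectic fields and the contact fields, with their standard gradings, satisfy (i). The divergence-free fields $(n\geq2)$ and the Hamiltonian fields satisfy (ii), since their components are nontrivial simple modules with distinct highest weights.

\begin{lemma}\label{simple}
Let $L$ be simple.
\begin{enumerate}
\item An ideal $\kk$ of $\g$ with $\n\la\kk\subseteq\kk$ is $0$ or $\g$.
\item An ideal $\n'$ of $\n$ with $\n'\ra\g\subseteq\n'$ is $0$ or $\n$.
\end{enumerate}
\end{lemma}
\begin{prf}
Since $U(L)=U(\n)U(\g)$, the ideal of $L$ generated by $\kk$ is $\ad\,U(\n)(\kk)$, which lies in $\kk\oplus\n$. Likewise the ideal generated by $\n'$ is $\ad\,U(\g)(\n')\subseteq\g\oplus\n'$.
\end{prf}

\section{The dual bicrossproducts}

We first show that every Hopf subalgebra of $H^\circ$ splits as a tensor product. From this we obtain all dual partners of $H$, and then we specialise to $\cH_n$. For $(R,K,q)$ as above, $\phi\in R^*$ and $\xi\in K^*$, we write $\phi\ot\xi$ for the functional $bu\mapsto\phi(b)\xi(u)$ on $H$. We identify $K^\circ$ with the Hopf subalgebra $q^*K^\circ=\e\ot K^\circ$ of $H^\circ$.

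\subsection{Hopf subalgebras of the finite dual}

\begin{lemma}\label{modules}
Let $V$ be a finite-dimensional $H$-module.
\begin{enumerate}
\item $H_{+,m}V=0$ for all large $m$.
\item The pullback along $p$ of the $L_0$-module $V$ is isomorphic to a direct sum of subquotients of $V$.
\end{enumerate}
\end{lemma}
\begin{prf}
In case (i) we have $[E,h]=mh$ for $h\in H$ of degree $m$. Decompose $V=\bigoplus V_f$ into primary components for $E$, indexed by monic irreducible polynomials $f(t)$. An element of degree $m$ maps $V_f$ to $V_{f(t-m)}$. The polynomials $f(t-m)$ are distinct for distinct $m$, which proves 1. Moreover the $V_f$ can be ordered so that their partial sums are submodules. Then $H$ acts through $p$ on the successive quotients $V_f$, which proves 2.

In case (ii), let $\bar A$ be the image of $A$ in $\mathrm{End}(V)$, on which $L_0$ acts by derivations. Since $\bar A$ has finitely many simple constituents, the map $L_i^*\to\bar A$ is zero for almost all $i$. In characteristic zero derivations preserve the nilradical of $\bar A$. They vanish on the quotient by it, which is a product of finite field extensions. As $L_i^*=L_0\la L_i^*$, each $L_i^*$ maps into the nilradical. Hence $A_mV=0$ for large $m$. Also $\m=[L_0,\m]$ lies in $[\g,\mathrm{rad}\,\g]$, so it annihilates every finite-dimensional simple $\g$-module \cite[\S5.3]{bourbaki}. Hence $U(\m)_mV=0$ for large $m$, and 1 follows. The submodules $H_{+,\geq m}V$ now form a finite filtration of $V$, and $H$ acts through $p$ on its quotients. This filtration splits over $L_0$ by Weyl's theorem.
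\end{prf}

\begin{lemma}\label{split}
Let $D$ be a Hopf subalgebra of $H^\circ$. If $q^*(D|_K)\subseteq D$, then $D=D|_R\ot D|_K$. The hypothesis always holds for $(R,K,q)=(H_+,U(L_0),p)$, and then $D|_{H_+}\subseteq H_+^\vee$.
\end{lemma}
\begin{prf}
The inclusion $D\subseteq D|_R\ot D|_K$ follows from $f(bu)=\sum f_{(1)}(b)f_{(2)}(u)$. For $f\in D$, the element $\sum f_{(1)}\,S\big(q^*(f_{(2)}|_K)\big)$ lies in $D$. By (\ref{coact}) its value at $bu$ is $\sum f(bu_{(1)}S_Ku_{(2)})=f(b)\e(u)$. Hence $D|_R\ot\e\subseteq D$. Again by (\ref{coact}) we have $(\phi\ot\e)\,q^*\xi=\phi\ot\xi$, which gives the reverse inclusion.

The space $D$ is spanned by the coefficients of those modules all of whose coefficients lie in $D$. This class of modules is closed under subquotients and direct sums. So the last assertion follows from Lemma \ref{modules}.
\end{prf}

\subsection{Classification of the dual partners}

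Let $C_L$ be the Hopf subalgebra of $U(L_0)^\circ$ generated by the matrix coefficients of the modules $L_i$, $i\neq0$. For a Hopf subalgebra $C$ with $C_L\subseteq C\subseteq U(L_0)^\circ$, put
$$F(C)=U(\m)^\vee\ot C\subseteq U(\g)^*,\qquad D(C)=U(\n)\ot F(C)=H_+^\vee\ot C\subseteq H^*.$$

\begin{thm}\label{duals}
Let $L$ be admissible.
\begin{enumerate}
\item Each $D(C)$ is a Hopf subalgebra of $H^\circ$. It is the bicrossproduct $U(\n)\rlb F(C)$ for the action and coaction
$$(\xi\ra v)(u)=\xi(v\la u),\qquad\textstyle\sum v^{[-1]}(u)\,v^{[0]}=v\ra u .$$
\item $H^\circ=U(\n)\rlb U(\g)^\circ$.
\item The dual partners of $H$ are exactly the $D(C)$ for which $C$ separates the points of $U(L_0)$. If $L_0$ acts faithfully on $\m\oplus\n$, then every $C\supseteq C_L$ does so, and $D(C_L)$ is the smallest dual partner.
\end{enumerate}
\end{thm}
\begin{prf}
Let $D$ be the span of the coefficients of the finite-dimensional $H$-modules whose restrictions to $L_0$ have coefficients in $C$. Since $U(L_0)$ is a Hopf subalgebra of $H$, this class is closed under tensor products and duals. So $D$ is a Hopf subalgebra of $H^\circ$, and $D|_{U(L_0)}=C$. Consider the modules
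$$V_m=H/(HL_0+H_{>m})=H_+/H_{+,>m}.$$
As an $L_0$-module, $V_m$ is a quotient of a sum of tensor products of the $L_i^*$ and $L_{-i}$ with $i>0$. So it belongs to the class, and therefore $D|_{H_+}=H_+^\vee$. Lemma \ref{split} gives $D=D(C)$. It follows that $F(C)=D\cap U(\g)^\circ=D|_{U(\g)}$ is a Hopf algebra.

Transposing the structure maps of $H$ gives
\begin{equation}\label{dualstructure}
\begin{split}
(v\ot\xi)(v'\ot\xi')&=\textstyle\sum vv'_{(1)}\ot(\xi\ra v'_{(2)})\xi',\\
\D(v\ot\xi)&=\textstyle\sum(v_{(1)}\ot v_{(2)}^{[-1]}\xi_{(1)})\ot(v_{(2)}^{[0]}\ot\xi_{(2)}).
\end{split}
\end{equation}
The functional $\xi\ra v$ is the restriction of the product $\xi v\in D$ to $U(\g)$, so it lies in $F(C)$. The coaction of $v$ is the restriction of $\D v\in D\ot D$ to $U(\g)\ot A$, so it lies in $F(C)\ot U(\n)$. The compatibility conditions are again transposes of (\ref{matched}), and (\ref{dualstructure}) is the bicrossproduct structure. This proves 1. The choice $C=U(L_0)^\circ$ gives 2.

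For 3, it is clear that $D(C)$ separates the points of $H$ exactly when $C$ separates those of $U(L_0)$. Now let $D$ be any dual partner, and put $C=D|_{U(L_0)}$. This is a Hopf subalgebra of $U(L_0)^\circ$ which separates points. We claim that $D=H_+^\vee\ot C$. We will use that $D$, being a subcoalgebra, is stable under left and right translation by $H$.

In case (i), $D|_{H_+}$ is stable under the transpose of $\ad E$, so it is a graded subspace of $H_+^\vee$. It separates points, so it equals $H_+^\vee$. The claim follows from Lemma \ref{split}.

In case (ii), (F2) gives $D|_A=U(\n')$ for a subalgebra $\n'\subseteq\n$. This subalgebra is $L_0$-stable, hence graded, so separation of points forces $\n'=\n$. Put $F=D\cap U(\g)^\circ$, which contains $C$. For $f\in H^\circ$ and $\xi\in U(\g)^\circ$ we have
$$\textstyle\sum f_{(1)}\,\xi\,S(f_{(2)})=\xi\ra S(f|_A).$$
Indeed both sides are left actions of $H^\circ$. They agree for $f\in U(\g)^\circ$ by commutativity. For $f=\zeta\in\n$, both equal $\zeta\xi-\xi\zeta$ by (\ref{dualstructure}). Hence $F\ra U(\n)\subseteq F$.

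The annihilator $\kk$ of $F$ in $\g$ is therefore an ideal of $\g$ with $\n\la\kk\subseteq\kk$. It meets $L_0$ trivially, so $\kk=0$ by Lemma \ref{simple}. Now $F|_{U(\m)}$ is the coordinate algebra of a quotient of the unipotent group $\exp\m$, and the kernel has zero Lie algebra. So $F|_{U(\m)}=U(\m)^\vee$. Lemma \ref{split} applied to $F$ gives $F=U(\m)^\vee\ot C$, and hence $D|_{U(\g)}\subseteq F\subseteq D$. Applying Lemma \ref{split} to $D$ and $(A,U(\g),\pi)$ proves the claim.

The coefficients of $V_m$ are translates of elements of $H_+^\vee\ot\e$, so they lie in $D$. The $L_0$-module $V_m$ contains $L_i^*$ and $L_{-i}$ for $1\leq i\leq m$. Hence $C\supseteq C_L$ and $D=D(C)$. Finally, if $L_0$ acts faithfully, the annihilator of $C_L$ is a Hopf ideal of $U(L_0)$ containing no nonzero primitive element. It vanishes by (F1).
\end{prf}

\subsection{The bicrossproduct $\cU_n$}

For $L=W_n$ we have $C_L=k[GL_n]$, and $F(C_L)=k[\mathrm{Aff}_n]$ is the coordinate algebra of the affine group. Put $\cU_n=U(\n)\rlb k[\mathrm{Aff}_n]$.

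\begin{cor}
Every dual partner of $\cH_n$ is a bicrossproduct containing $\cU_n$, and $\cU_1=\UCM$. If $k$ is algebraically closed, the dual partners of $\HCM$ correspond to pairs consisting of an additive subgroup $\bZ\subseteq T\subseteq k$ and a choice of whether to adjoin a primitive element $\ell$.
\end{cor}
\begin{prf}
The first statement is Theorem \ref{duals}. For $n=1$, the factors of $\cU_1$ and its pairing with $\HCM$ are those defining $\UCM$ in \cite{hm}. If $k$ is algebraically closed, then $k[Y]^\circ$ is generated by the group-like elements $\alpha_t:f\mapsto f(t)$, for $t\in k$, and the primitive element $\ell:f\mapsto f'(0)$. Its Hopf subalgebras are the $k[\alpha_t:t\in T]$ and $k[\alpha_t:t\in T]\ot k[\ell]$, for subgroups $T$. Here $C_L=k[\alpha_1,\alpha_{-1}]$.
\end{prf}

Thus, for $k$ algebraically closed, the extended bicrossproduct which \cite{hm} introduces in order to take classical limits is, at $\lambda=1$, the whole finite dual of $\HCM$.

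We record one relation in $\cU_n$. With our sign convention $U(W_n)$ acts on the right on polynomials, by $f\cdot\zeta=\zeta f$. Put $\hat f(u)=(f\cdot u)(0)$. Then $f\mapsto\hat f$ is an algebra map, and $\beta_j=\hat x_j$ are the translation coordinates on $\mathrm{Aff}_n$. Since $\hat f$ vanishes on $U(W_n)\n$, we have $\hat f\ra\zeta=\widehat{\zeta f}$. So (\ref{dualstructure}) gives
\begin{equation}\label{beta}
[f(\beta),\zeta]=(\zeta f)(\beta)\qquad(f\in k[x_1,\dots,x_n],\ \zeta\in\n).
\end{equation}
For $n=1$ this reads $[\beta,z_m]=\beta^m$. This bracket and $[z_l,z_m]$ are printed with the opposite signs in \cite{hm}; the signs here are those imposed by the pairing.

\section{Quotients and uniqueness of the bicrossproduct structure}

We now describe all Hopf ideals of $H(L)$ and list them for $\cH_n$. We then find the normal Hopf subalgebras, and deduce uniqueness of the decomposition.

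\subsection{Hopf ideals of $H(L)$}

A subalgebra $L'$ with $\g\subseteq L'\subseteq L$ is $\s$-stable, hence graded. Write $L'=\g\oplus\n'$ and $A'=U(\n')^\vee$, and let $J(L')$ be the kernel of the restriction $A\to A'$.

\begin{lemma}\label{subalgebras}
The map $L'\mapsto J(L')$ is a bijection onto the set of $\g$-stable Hopf ideals of $A$, and $H/J(L')H=H(L')$.
\end{lemma}
\begin{prf}
A Hopf ideal $J$ defines a closed subgroup of $N$. This subgroup is determined by its Lie algebra, and so by the image of $J$ in $A^+/(A^+)^2=\bigoplus_{i>0}L_i^*$. If $J$ is $\g$-stable, this image is graded. Hence $J=U(\n')^\perp$ for a graded subalgebra $\n'\subseteq\n$. Such an ideal is $\g$-stable if and only if $U(\n')\ra\g\subseteq U(\n')$, which holds if and only if $\g\oplus\n'$ is a subalgebra. The last assertion follows from the definitions.
\end{prf}

\begin{defn}
A \emph{quotient datum} is a triple $(L',\kk,\gamma)$ in which $L'$ is a subalgebra containing $\g$, $\kk$ is an ideal of $L'$ contained in $\g$, and $\gamma:L'\times\kk\to k$ is a bilinear form vanishing on $\g\times\kk$, with
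\begin{equation}\label{cocycle}
\gamma([l,l'],x)=\gamma(l,[l',x])-\gamma(l',[l,x]).
\end{equation}
\end{defn}

Since $[\zeta,x]=\zeta\la x+\zeta\ra x$, an ideal $\kk$ of $\g$ is an ideal of $L'$ exactly when it is an $A'$-subcomodule and acts trivially on $A'$.

\begin{lemma}\label{gammac}
Given $L'$ and $\kk$, the formula $\gamma(\zeta,x)=\langle c(x),\zeta\rangle$, for $\zeta\in\n'$, is a bijection between these forms $\gamma$ and the linear maps $c:\kk\to A'$ with
\begin{equation}\label{cmap}
c([y,x])=y\la c(x)\quad(y\in\g),\qquad\D c(x)=1\ot c(x)+\textstyle\sum c(x^{[0]})\ot x^{[1]}.
\end{equation}
\end{lemma}
\begin{prf}
The second equation implies $\langle c(x),1\rangle=0$ and $\langle c(x),\zeta v\rangle=\gamma(\zeta,v\la x)$. So $\gamma$ determines $c$, and (\ref{cocycle}) holds for $l,l'\in\n'$. The first equation gives (\ref{cocycle}) for $l\in\n'$, $l'\in\g$. For $l,l'\in\g$ it is trivial.

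Conversely, (\ref{cocycle}) says that $l\cdot x=[l,x]+\gamma(l,x)e$ and $l\cdot e=0$ make $\kk\oplus ke$ an $L'$-module. For $w\in U(L')$ let $\langle c(x),w\rangle$ be the coefficient of $e$ in $w\cdot x$. This vanishes for $w\in\g U(L')$, so it defines a functional on $U(\n')$. Expanding $(wy)\cdot x$ and $(vv')\cdot x$ gives (\ref{cmap}). The form $\gamma$ is $\s$-invariant and $\kk$ is finite-dimensional, so $\gamma(L'_i,\kk)=0$ for large $i$. Hence $\langle c(x),\zeta v\rangle=\gamma(\zeta,v\la x)$ vanishes in large degree, and $c(x)\in A'$.
\end{prf}

\begin{thm}\label{ideals}
Let $L$ be admissible. The Hopf ideals of $H(L)$ are in bijection with the quotient data. The ideal attached to $(L',\kk,\gamma)$ is the preimage of the ideal $I_0$ of $H(L')$ generated by the elements $\tilde x=x+c(x)$, $x\in\kk$.
\end{thm}
\begin{prf}
Start with a datum. For $a\in A'$, $y\in\g$ and $x,x'\in\kk$, equations (\ref{basic}) and (\ref{cmap}) give
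$$[\tilde x,a]=0,\quad[y,\tilde x]=\widetilde{[y,x]},\quad[\tilde x,\tilde x']=\widetilde{[x,x']},\quad\D\tilde x=\textstyle\sum\widetilde{x^{[0]}}\ot x^{[1]}+1\ot\tilde x .$$
In particular $S\tilde x=-\sum\widetilde{x^{[0]}}S(x^{[1]})$. So $I_0=H(L')\tilde\kk$ is a Hopf ideal. Choose a basis $(x_j)$ of $\kk$ and extend it by $(y_i)$ to a basis of $\g$. The ordered monomials $y^\mu\tilde x^\nu$ form a basis of $H(L')$ as a left $A'$-module, and those with $\nu\neq0$ span $I_0$. Therefore
\begin{equation}\label{recover}
I_0\cap(A'\oplus\g)=\tilde\kk ,
\end{equation}
and the $y^\mu$ form an $A'$-basis of $\bar H=H(L')/I_0$. By (\ref{recover}), distinct data give distinct ideals.

Now let $I$ be any Hopf ideal of $H$. Then $I\cap A$ is a $\g$-stable Hopf ideal of $A$, so it equals some $J(L')$. Pass to $H(L')$, so that $I\cap A'=0$. Then $I\cap(A'\oplus\g)$ is the graph $\{\tilde x=x+c(x):x\in\kk\}$ of a linear map $c$ on a subspace $\kk\subseteq\g$.

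Commutators of $\tilde x$ with $A'$ lie in $I\cap A'=0$, so $\kk$ acts trivially on $A'$. Commutators with $\g$ show that $\kk$ is an ideal of $\g$ and give the first equation of (\ref{cmap}). Next, the element
$$\D\tilde x-1\ot\tilde x=\textstyle\sum x^{[0]}\ot x^{[1]}+\D c(x)-1\ot c(x)\ \in\ (A'\oplus\g)\ot A'$$
vanishes in $(H(L')/I)^{\ot2}$. As $A'$ embeds in $H(L')/I$, it lies in $\tilde\kk\ot A'$. So $\kk$ is a subcomodule and the second equation of (\ref{cmap}) holds. We have obtained a datum with $I_0\subseteq I$.

Suppose $I\neq I_0$. By (F1), $I/I_0$ contains a nonzero primitive element $h=\sum a_\mu y^\mu$ of the connected Hopf algebra $\bar H$. Let $\bar\pi:\bar H\to U(\g/\kk)$ be the natural map. By (\ref{coact}),
$$\textstyle\sum_\mu\sum_{\nu\leq\mu}\binom{\mu}{\nu}a_\mu y^\nu\ot\bar y^{\mu-\nu}=h\ot1+1\ot\bar\pi(h).$$
Comparing coefficients gives $a_\mu=0$ for $|\mu|\geq2$ and $a_\mu\in k$ for $|\mu|=1$. So $h$ is the image of an element of $I\cap(A'\oplus\g)=\tilde\kk$, and $h=0$. This contradiction shows that $I=I_0$.
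\end{prf}

\subsection{The quotients of $\cH_n$}

Write $CS_n\subseteq W_n$ for the fields of constant divergence. Write $\fsl_{n+1}$ for the projective fields, spanned by $\g$ and the $x_jE$.

\begin{lemma}\label{list}
The subalgebras of $W_n$ containing $\g$ are $\g$, $\fsl_{n+1}$, $W_n$ and, for $n\geq2$, $CS_n$.
\end{lemma}
\begin{prf}
Up to sign, the bracket with $\partial_j$ differentiates coefficients. Hence for $i\geq 1$, $L'_i=0$ implies $L'_{i+1}=0$. For $n=1$ the result follows because $z_2$ and $z_3$ generate $\n$.

For $n\geq2$ and $i\geq1$, $L_i$ is the sum of two nonisomorphic simple $\mathfrak{gl}_n$-modules: the divergence-free fields $L_i^0$ and the multiples $L_i^E$ of $E$. If $L'_1=0$ then $L'=\g$.

Suppose $L'_1=L_1^E$. The derivatives of $L_2^0$ lie in $L_1^0$. The derivative of $x_1x_2E$ by $x_2$ is $x_1E+x_1x_2\partial_2\notin L_1^E$. So $L'_2=0$ and $L'=\fsl_{n+1}$.

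Suppose $L'_1\supseteq L_1^0$. Since $[x_2^2\partial_1,x_1^{i+1}\partial_2]\neq0$, induction gives $L_i^0\subseteq L'$ for all $i$. If $L'_1=L_1^0$, differentiation shows that all fields in $L'$ have constant divergence, so $L'=CS_n$. If $L'_1=L_1$, then $[x_2^i\partial_1,x_1E]\in L'_i$ has divergence $\pm(n+1)x_2^i$ for $i\geq2$, so $L'=W_n$.
\end{prf}

\begin{cor}\label{quotients}
The quotient Hopf algebras of $\cH_n$ are $\cH_n$, $H(\fsl_{n+1})$, $H(CS_n)$ when $n\geq2$, and $U(\g/\kk)$ for the ideals $\kk$ of the affine Lie algebra $\g$. So $\cH_n$ has eight Hopf ideals for $n\geq2$. For $n=1$ it has five, with quotients
$$\HCM,\qquad H(\fsl_2)=k_\lambda[\mathrm{Heis}]\ \ (\lambda=1),\qquad U(\g),\qquad k[Y],\qquad k .$$
\end{cor}
\begin{prf}
A nonzero ideal of $\g$ contains $\m$. So the ideals of $\g$ are $0$, $\m$, $\g$ and, for $n\geq2$, also $\m\oplus kE$ and $\m\oplus\fsl_n$. If $L'=\g$, then $\gamma=0$ and each of these ideals gives one datum.

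Let $L'\neq\g$. A nonzero ideal of $L'$ lying in $\g$ would contain $[\m,L'_1]$, which is a nonzero ideal of $L_0$. It would then contain $E$, or $\fsl_n$ with $n\geq 2$. Both act nontrivially on $L'_1$, which is impossible. So $\kk=0$, and Theorem \ref{ideals} gives the list.
\end{prf}

\subsection{Normal Hopf subalgebras}

\begin{thm}\label{normal}
Let $L$ be admissible, with $\m\neq0$ and $\n\neq0$. Then $k$, $A$ and $H$ are the only normal Hopf subalgebras of $H(L)$ if and only if $L$ is simple.
\end{thm}
\begin{prf}
Let $L$ be simple and $B$ a normal Hopf subalgebra. Let $(L',\kk,\gamma)$ be the datum of $B^+H$. By (F3), $B\cap A$ is the annihilator of the left ideal $U(\n)\n'$. Since $B\cap A$ is a subcoalgebra, this left ideal is two-sided. So $[\n,\n']\subseteq\n\cap U(\n)\n'=\n'$, and Lemma \ref{simple} gives $\n'=\n$ or $\n'=0$.

If $\n'=\n$, then $\kk=0$ by simplicity, and $B=k$. If $\n'=0$, then $H/B^+H=U(\g/\kk)$, so $B=A\ot U(\kk)$ by (F3) and (\ref{coact}). Since $B$ is a subcoalgebra, (\ref{basic}) shows that $\n\la\kk\subseteq\kk$. By Lemma \ref{simple}, $B=A$ or $B=H$.

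Conversely, let $\kk\oplus\n'$ be a nonzero proper ideal of $L$; ideals are graded. It is not $\g$, because $[\s,\n]=\n$. If it is $\n$, replace it by $\m\oplus\n$. So we may assume that $\kk\neq0,\g$ or that $\n'\neq0,\n$. Now $A\ot U(\kk)$ and $k[N/N']$ are Hopf subalgebras, where $N'$ is the normal subgroup defined by $\n'$. They are the coinvariants of $H\to U(\g/\kk)$ and of $H\to H(\g\oplus\n')$. So they are stable under the left adjoint action, and hence normal, since the antipode is bijective. At least one of them differs from $k$, $A$ and $H$.
\end{prf}

\begin{cor}\label{unique}
Let $L$ be as in Theorem \ref{normal} and simple, for example $L=W_n$. Suppose $H(L)=B\lrb K$ or $H(L)=K\rlb B$, for arbitrary Hopf algebras $B,K\neq k$. Then $B=A$, and $\pi$ identifies $K$ with $U(\g)$. In the left-right case the action and coaction are those which define $H(L)$.
\end{cor}
\begin{prf}
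The first statement follows from Theorem \ref{normal}. In the left-right case, let $y'\in K$ correspond to $y\in\g$. Then $(\id\ot\pi)\D y'=y'\ot1+1\ot y$, so $y'-y\in A$. The action of $y'$ is $a\mapsto[y',a]$, and its coaction is $(\pi\ot\id)\D y'-1\ot y'$. Neither changes when an element of $A$ is added to $y'$. By (\ref{c2}), these determine the action and coaction of all of $K$.
\end{prf}

\section{Relation to locally compact quantum groups}

In this section $k=\bR$. We define affiliated representations, show that they all factor through $H(L')$ for some finite-dimensional $L'$, and prove the converse. We end with the dual Hopf algebras $\cU_n$.

\subsection{Affiliated representations}

Let $(M,\D_M)$ be a von Neumann algebraic locally compact quantum group \cite{kv}, with $M$ acting on a Hilbert space $\cK$. Fix homogeneous free generators $a_1,a_2,\dots$ of $A$, and a basis of $\s$. Call a skew-adjoint operator $T$ affiliated to $M$ \emph{primitive} if $\D_M(e^{tT})=e^{tT}\ot e^{tT}$ for all real $t$.

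\begin{defn}\label{affiliated}
A representation $\rho:H\to\mathrm{End}(\cD)$ on a dense subspace $\cD\subseteq\cK$ is \emph{affiliated to $M$} if the following hold.
\begin{enumerate}
\item The $\rho(a_j)$ have strongly commuting self-adjoint extensions affiliated to $M$. Writing $P$ for their joint functional calculus, we have $\D_M(P(a_j))=(P\ot P)(\D a_j)$.
\item For $y$ in the basis of $\s$, $\rho(y)$ has a primitive skew-adjoint extension.
\end{enumerate}
\end{defn}

Thus $P(f)$ is defined for every Borel function $f$ on some $N_r$. We have $\rho(a)\subseteq P(a)$ for $a\in A$, and $\D_M(P(f))$ is $P\ot P$ applied to $(x,x')\mapsto f(xx')$. For $\HCM$ the definition constrains only the $\delta_m$ and $Y$. Nothing is asked of $X$ beyond the algebraic relations on $\cD$, and the relations $[Y,\delta_m]=m\delta_m$ are not assumed to exponentiate.

We use the following results.
\begin{itemize}
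\item[(Q1)] The antipode is $S_M=R_M\tau_{-i/2}$, where $R_M$ is the unitary antipode and $\tau$ the scaling group \cite{kv}. If $V$ is a unitary corepresentation and $\omega$ a normal functional, then $S_M$ maps $(\id\ot\omega)(V)$ to $(\id\ot\omega)(V^*)$ \cite{kus}.
\item[(Q2)] A von Neumann subalgebra $\cN\subseteq M$ with $\D_M(\cN)\subseteq\cN\ot\cN$, which is invariant under $R_M$ and $\tau$, is a locally compact quantum group \cite[Proposition A.5]{bv}. A commutative one is $L^\infty(\Gamma)$ for a locally compact group $\Gamma$ \cite{es}.
\item[(Q3)] The group-like unitaries of $M$ form a locally compact group in the weak topology, which on unitaries is the strong topology \cite[Section 3]{kn}.
\item[(Q4)] A locally compact group without small subgroups is a Lie group. A connected locally compact group has arbitrarily small compact normal subgroups with Lie quotient \cite{mz}.
\end{itemize}

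\begin{lemma}\label{image}
Let $\rho$ be affiliated to $M$, and let $\cN$ be the von Neumann algebra generated by the bounded operators $P(f)$. There are a Lie group $\Gamma$, not necessarily connected, and continuous homomorphisms $j_r:\Gamma\to N_r$, such that $\cN=L^\infty(\Gamma)$ and $P(f)=f\circ j_r$.
\end{lemma}
\begin{prf}
Clearly $\D_M(\cN)\subseteq\cN\ot\cN$. Integrate the regular representation of $N_r$ against the spectral measure $P$. The result is a unitary corepresentation $V_r$ with first leg in $\cN$. Its slices are the $P(f)$ with $f$ in the Fourier algebra of $N_r$. By (Q1), $S_MP(f)=P(\check f)$ for these $f$, where $\check f(x)=f(x^{-1})$. Hence $P(f)$ is fixed by $S_M^2=\tau_{-i}$. The function $t\mapsto\tau_t(P(f))$ then extends to a bounded entire function of period $i$, so it is constant. It follows that $R_MP(f)=P(\check f)$. These elements generate $\cN$, so (Q2) gives $\cN=L^\infty(\Gamma)$.

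Now $V_r$ is a continuous unitary representation of $\Gamma$. Its coefficients are continuous and have no common zero. The Fourier algebra is dense in $C_0(N_r)$, so $P$ maps $C_0(N_r)$ to $C_b(\Gamma)$, and $P(f)=f\circ j_r$ for a continuous map $j_r$. Compatibility with the coproducts makes $j_r$ a homomorphism. The functions $f\circ j_r$ generate $L^\infty(\Gamma)$, so the kernels of the $j_r$ have trivial intersection. No $N_r$ has a nontrivial compact subgroup, so neither has $\Gamma$. Thus a compact neighbourhood of the identity contains no nontrivial subgroup, and $\Gamma$ is a Lie group by (Q4).
\end{prf}

The next lemma shows that commutation relations between primitive operators always exponentiate.

\begin{lemma}\label{integrate}
Let $\mathfrak l$ be a finite-dimensional real Lie algebra with basis $(e_j)$, represented on a dense subspace $\cD\subseteq\cK$. Suppose each $e_j$ has a primitive skew-adjoint extension $T_j$. Then the simply connected group of $\mathfrak l$ has a strongly continuous unitary representation on $\cK$ with $\exp(te_j)\mapsto e^{tT_j}$.
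\end{lemma}
\begin{prf}
The $e^{tT_j}$ lie in the identity component $\mathcal G$ of the group in (Q3). Let $Q$ be a compact normal subgroup of $\mathcal G$ with Lie quotient, and let $\cK^Q$ be its space of fixed vectors. These spaces are $\mathcal G$-invariant. By (Q4) they form a directed family with dense union. The image $\mathcal G_Q$ of $\mathcal G$ in the unitary group of $\cK^Q$ is a quotient Lie group of $\mathcal G/Q$, and $T_j$ restricts to the generator of an element $t_j$ of its Lie algebra.

Write $[e_i,e_j]=\sum c_{ij}^le_l$. For a smooth vector $\eta\in\cK^Q$ and $\xi\in\cD$,
$$\big\langle([T_i,T_j]-\textstyle\sum c_{ij}^lT_l)\eta,\xi\big\rangle=-\big\langle\eta,([T_i,T_j]-\sum c_{ij}^lT_l)\xi\big\rangle=0 .$$
As $\cD$ is dense, $e_j\mapsto t_j$ is a Lie algebra homomorphism. It integrates to a representation on $\cK^Q$. These representations are compatible, and they extend to $\cK$.
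\end{prf}

\subsection{The obstruction}

\begin{thm}\label{nogo}
Let $L$ be admissible. Every representation of $H(L)$ affiliated to a locally compact quantum group factors through $H(L')$ for a finite-dimensional subalgebra $L'\supseteq\g$. In particular, if $\dim L=\infty$ then no such representation is faithful.
\end{thm}
\begin{prf}
Put $J=A\cap\ker\rho$. Since $P(a)$ is a closed extension of $\rho(a)$, we have $a\in J$ if and only if $P(a)=0$. By Lemma \ref{image}, $J$ consists of the polynomials vanishing on the image of $\Gamma$ in $N$. So $J$ is a Hopf ideal. It is $\g$-stable because $\ker\rho$ is an ideal. By Lemma \ref{subalgebras}, $J=J(L')$ for some $L'=\g\oplus\n'$, and $\rho$ factors through $H(L')$. The group $N'_r=\exp(\n'/L'_{>r})$ is the Zariski closure of $j_r(\Gamma)$.

Let $\Gamma^0$ be the identity component of $\Gamma$. We claim that $j_r(\Gamma^0)=N'_r$ for every $r$. This gives $\dim\n'\leq\dim\Gamma$ and proves the theorem.

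The group $j_r(\Gamma^0)$ is a connected Lie subgroup of a simply connected nilpotent group, so it is Zariski closed. It is normalised by $j_r(\Gamma)$, and hence by $N'_r$. If it is proper, the quotient is a nontrivial simply connected nilpotent group, and so has a nonzero continuous homomorphism to $\bR$. Let $\Pi\subseteq A/J$ be the space of continuous homomorphisms $N'_r\to\bR$, and let $\Pi_0\subseteq\Pi$ consist of those vanishing on $j_r(\Gamma^0)$. It suffices to prove that $\Pi_0=0$.

The space $\Pi$ is an $\s$-submodule of $\bigoplus_{1\leq i\leq r}(L'_i)^*$. So it is finite-dimensional and has no trivial constituent. The Lie algebra $\s\ltimes\Pi$ acts on $\cD$ by $y\mapsto\rho(y)$ and $b\mapsto i\rho(b)$, and each $iP(b)$ is primitive. Let $\Sigma$ be the simply connected group of $\s$. Lemma \ref{integrate} provides a strongly continuous unitary representation $w$ of $\Sigma$ with
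\begin{equation}\label{covariance}
w_\sigma P(b)w_\sigma^*=P(\sigma\cdot b)\qquad(\sigma\in\Sigma,\ b\in\Pi).
\end{equation}

If $b\in\Pi_0$, then $P(b)=b\circ j_r$ is constant on each component of $\Gamma$, so it has pure point spectrum. If $b\notin\Pi_0$, the level sets of $b\circ j_r$ are locally null, so $P(b)$ has no eigenvalue. By (\ref{covariance}), $\Pi_0$ is therefore $\Sigma$-stable.

The joint spectral measure of the $P(b)$, $b\in\Pi_0$, is a purely atomic measure on $\Pi_0^*$. Conjugation by $w_\sigma$ carries the projection at an atom $\chi$ to the projection at $\sigma\cdot\chi$. Projections at distinct atoms are orthogonal, $w$ is strongly continuous, and $\Sigma$ is connected. So every atom is fixed by $\Sigma$. But $0$ is the only fixed point in $\Pi_0^*$. Hence $P(b)=0$ for all $b\in\Pi_0$, that is, $\Pi_0=0$ in $A/J$.
\end{prf}

\subsection{The finite-dimensional case}

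The converse is an application of the bicrossed product construction of \cite{bsv,vv}, which we recall in the conventions of \cite[Section 3]{bsv}. Let $G$ and $N$ be closed subgroups of a second countable locally compact group $\cX$. Suppose $G\cap N=\{1\}$ and $GN$ has null complement. Define $\nu(x)\in N$ and $n\la g\in G$ almost everywhere by $x\in G\nu(x)$ and $ng\in(n\la g)N$. On $L^2(\cX)$, taken for right Haar measure, let $P(f)$ be multiplication by $f\circ\nu$, and let $(w_g\phi)(x)=\phi(xg)$. These operators generate a locally compact quantum group $M=L^\infty(N)\rtimes G$. Its coproduct restricts to the usual one on $L^\infty(N)$ and satisfies
\begin{equation}\label{vncoproduct}
(\D_M(w_g)\phi)(x,x')=\phi\big(x\,(\nu(x')\la g),\,x'g\big).
\end{equation}
This is the quantum group $\hat M$ of \cite{bsv}, transported along $(n,g)\mapsto ng$.

\begin{thm}\label{existence}
Let $L$ be admissible and finite-dimensional. Then $H(L)$ has a faithful representation $\rho$ affiliated to a locally compact quantum group $M$. Moreover, for every $y\in\g$ the operator $\rho(y)$ has a skew-adjoint extension $T_y$ affiliated to $M$, such that $\D_M(T_y)$ extends $(\rho\ot\rho)(\D y)$.
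\end{thm}
\begin{prf}
Let $\cX$ be the simply connected group of $L$, and let $G$ be the stabiliser of the flag $(L_{\leq i})_i$ under $\Ad$. No nonzero element of $\n$ commutes with $L_0$. So $G$ has Lie algebra $\g$, and $\ad$ is injective on $\n$. Thus $\Ad$ maps $N=\exp\n$ isomorphically onto a Zariski closed unipotent group. Hence $N$ is closed and $G\cap N=\{1\}$.

Let $\Omega$ be the set of $x\in\cX$ for which $\Ad\,x=\theta'\theta''$, with $\theta'\in GL(L)$ preserving the flag and $\theta''-1$ strictly raising degrees. By Gaussian elimination $\Omega$ is the set where a certain product of minors is nonzero, and $\theta''$ is a rational function of $\Ad\,x$. So $\Omega$ is open with null complement, and it contains $GN$. Near the identity we have $x\in GN$, so that $\theta''\in\Ad N$. After clearing denominators, this last condition is a system of analytic equations on the connected manifold $\cX$. It therefore holds throughout $\Omega$, and $\Omega=GN$.

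Take $M$ as above and $\cD=C_c^\infty(\Omega)$. Let $\rho(a)$ be multiplication by $a\circ\nu$, and let $\rho(y)$ be the left-invariant vector field of $y\in\g$. The Taylor series of $a\circ\nu$ at the identity is the functional $a$ on $U(L)/\g U(L)$. By analyticity on $N$ and left $G$-invariance, it follows that $[\rho(y),\rho(a)]=\rho(y\la a)$. So $\rho$ is a representation of $H$. It is faithful, because Poincar\'e-Birkhoff-Witt monomials in left-invariant vector fields are linearly independent over the functions.

Let $T_y$ be the generator of $t\mapsto w_{\exp ty}$. The derivative of $n\la\exp ty$ at $t=0$ is the $\g$-component of $\Ad(n)y$, which is $\sum y^{[0]}y^{[1]}(n)$. So differentiating (\ref{vncoproduct}) on $\cD\ot\cD$ gives the coproduct (\ref{basic}). For $y\in L_0$ we have $n\la\exp ty=\exp ty$, so $T_y$ is primitive. Both conditions of Definition \ref{affiliated} hold.
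\end{prf}

Combining Theorems \ref{nogo} and \ref{existence} with Lemma \ref{list}, we obtain:

\begin{cor}
Every representation of $\cH_n$ affiliated to a locally compact quantum group factors through the projective quotient $H(\fsl_{n+1})$, and this quotient has a faithful affiliated representation. For $n=1$, the Schwarzian $\delta_2-\frac12\delta_1^2$ vanishes in every affiliated representation of $\HCM$.
\end{cor}

\subsection{The dual Hopf algebras}

For $\cU_n$ there is an obstruction which does not involve the coproduct. Consider the cubic field $\zeta=|x|^2E\in\n$, which is $z_3$ when $n=1$. We interpret the relation (\ref{beta}) between unbounded operators by requiring it for test functions.

\begin{thm}\label{dualnogo}
Let $\beta_1,\dots,\beta_n$ be strongly commuting self-adjoint operators and $Z$ a skew-adjoint operator. Suppose that for all $f\in C_c^\infty(\bR^n)$ the operator $f(\beta)$ preserves the domain of $Z$, and $[f(\beta),Z]=(\zeta f)(\beta)$ on that domain. Then $\beta_1=\dots=\beta_n=0$. Hence no dual partner of $\cH_n$, and in particular not $\UCM$, has a faithful representation in which the $\beta_j$ and $\zeta$ extend to such operators.
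\end{thm}
\begin{prf}
For $t\geq0$ the flow $x\mapsto x(1-2t|x|^2)^{-1/2}$ of $\zeta$ is a diffeomorphism from $B_t=\{x:2t|x|^2<1\}$ onto $\bR^n$. For $f\in C_c^\infty(\bR^n)$ let $f_t$ be the composite of $f$ with this flow, extended by zero. Then $f_t\in C_c^\infty(\bR^n)$, and $\partial_tf_t=\zeta f_t$ in the uniform norm. For $\xi,\eta$ in the domain of $Z$, put $\xi_t=e^{-tZ}\xi$ and $\eta_t=e^{-tZ}\eta$. Then
$$\frac{d}{dt}\langle f_t(\beta)\xi_t,\eta_t\rangle=\big\langle\big((\zeta f_t)(\beta)-[f_t(\beta),Z]\big)\xi_t,\eta_t\big\rangle=0 .$$
So $f_t(\beta)=e^{-tZ}f(\beta)e^{tZ}$. Letting $f$ increase to $1$, we find that the spectral projection of $\beta$ for $B_t$ is the identity. This holds for all $t>0$, and $\bigcap_tB_t=\{0\}$. The last assertion follows because every dual partner contains $\cU_n$.
\end{prf}

The quadratic fields $x_jE$ escape this argument, since their flows extend to projective space.

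\end{document}
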